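\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Non-tempered ergodic states]{Non-tempered ergodic states of gradient
interfaces: The case of uniformly convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a gradient interface on $\bbZ^d$, $d\geq3$, with a uniformly convex
potential. We show that the Funaki-Spohn classification of its ergodic Gibbs
states fails without the assumption of temperedness. For a generic potential,
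and for explicit analytic ones, there are uncountably many further ergodic
states at every tilt and temperature. The anharmonic part of the force may grow
arbitrarily slowly in these examples. If it is bounded, no such states exist.
\end{abstract}
\maketitle

\section{Introduction}
Fix $c>1$ and consider the space of potentials
$$
\cV_c=\left\{V\in C^2(\bbR):\ V\text{ is even},\ V(0)=0,\
1/c\leq V''\leq c\right\}.
$$
With the topology of locally uniform convergence of $V''$ it is completely
metrizable. Given $V\in\cV_c$ and $m\geq0$, a height function
$\phi:\bbZ^d\to\bbR$ has the formal energy
\begin{equation}\label{ham}
\cH(\phi)=\sum_b V(\nabla\phi(b))+\frac m2\sum_x\phi(x)^2 .
\end{equation}
Here $\nabla\phi(b)=\phi(y)-\phi(x)$ for a nearest neighbour bond $b=(x,y)$. In
sums over bonds each bond is counted once, with either orientation. We also write
$\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$.

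For a finite set $\Lambda$, let $\cH_\Lambda$ collect the terms of \eqref{ham}
which involve $\Lambda$, and let $\gamma_\Lambda$ be the kernel which resamples
the heights in $\Lambda$ with density proportional to ${\rm e}^{-\cH_\Lambda}$.
A {\em Gibbs measure} is a probability measure on $\bbR^{\bbZ^d}$ preserved by
all $\gamma_\Lambda$. We are mainly interested in the massless case $m=0$. The
kernels then act also on height functions modulo constants, and the measures which
they preserve on this quotient are the {\em gradient Gibbs measures}. A shift
invariant gradient Gibbs measure is {\em tempered} if
$\bbE(\nabla_i\phi(0))^2<\infty$ for all $i$.

Funaki and Spohn \cite{FS} proved that for every $V\in\cV_c$ and every tilt
$p\in\bbR^d$ there is exactly one tempered ergodic gradient Gibbs measure with
$\bbE\nabla_i\phi(0)=p_i$. It is natural to ask whether these are all the ergodic
states, that is, whether temperedness follows from ergodicity. In the language of
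Sheffield \cite[Chapter 10]{Sh}, this is the problem of ergodic Gibbs measures
with infinite specific free energy; see also the recent discussion in \cite{AGP}.
Our main result is that in three or more dimensions such measures exist, and that
they do so for most potentials.

\begin{Th}\label{main}
There is a set $\cV_c^*\subset\cV_c$ with the following properties.
\begin{itemize}
\item[(a)] Let $d\geq3$ and $V\in\cV_c^*$. Let either $m=0$ and $p\in\bbR^d$, or
$m>0$ be rational and $p=0$. For every unbounded non-decreasing
$\Phi:[0,\infty)\to[0,\infty)$ there is a Gibbs measure $\mu$ under which the
field $\phi(x)-p\cdot x$ is stationary and ergodic, and
\begin{equation}\label{heavy}
\bbE_\mu\,\Phi\left(|\nabla_1\phi(0)|\right)=\infty .
\end{equation}
\item[(b)] $\cV_c^*$ is a dense $G_\delta$ subset of $\cV_c$.
\item[(c)] For every unbounded non-decreasing $\omega:[0,\infty)\to[1,\infty)$
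the set $\cV_c^*$ contains a real analytic potential with
$|V'(t)-t|\leq\omega(|t|)$ for all $t$.
\end{itemize}
\end{Th}

An explicit element of $\cV_2^*$ is given by
\begin{equation}\label{explicit}
V'(t)=t+\frac1{20}\sum_{n=1}^\infty\frac1n\sin\frac{2\pi t}{n!}\,.
\end{equation}
For any countable family of laws of $\nabla_1\phi(0)$ there is an unbounded
$\Phi$ which is integrable under each of them. Hence (a) yields uncountably many
ergodic states for each $p$. The set $\cV_c^*$ is invariant under
$V(t)\mapsto\beta V(t/\sqrt\beta)$, so the same holds at every inverse
temperature $\beta$. Since the gradients are not integrable in general, the tilt
$p$ is defined here by the stationarity of $\phi(x)-p\cdot x$, and not as an
expectation. The case $m>0$ shows that an arbitrarily large mass does not restore
uniqueness among shift invariant states.

The growth condition in (c) is optimal:

\begin{Th}\label{rigid}
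Let $d\geq2$, $m=0$, and let $V\in\cV_c$ satisfy $\sup_t|V'(t)-t|<\infty$. Then
every shift ergodic gradient Gibbs measure is tempered, and is therefore one of
the Funaki-Spohn states.
\end{Th}

The theorem of \cite{FS} has been extended to general convex potentials in
\cite{Sh}, for measures which minimize the specific free energy, and to certain
non-convex and disordered models in \cite{CD}, \cite{CK}, for measures with
finite second moments. The results without an a priori condition that we know of
concern the quadratic potential. Its Gibbs measures are shifts of the free field
by random harmonic functions \cite[Chapter 13]{Geo}, and the problem reduces to
whether a stationary harmonic function must be constant. On $\bbZ^2$ this was
proved by Buhovsky, Logunov, Malinnikova and Sodin \cite[Appendix B]{BLMS}. For
$d\geq3$ it is recorded as open in \cite{AGP}. We need the statement for
Theorem~\ref{rigid} and prove it in the Appendix. It is not used for
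Theorem~\ref{main}, which shows that the quadratic potential is atypical.

Our proof of Theorem~\ref{main} relies on a feature of the lattice which was
pointed out in \cite{BLMS}: for $d\geq3$ there are harmonic functions supported
on a diagonal hyperplane. We superpose such functions along sparser and sparser
periodic systems of walls, with rapidly increasing amplitudes. Each generation
has to be cut off along the walls of the next one, where it violates the
equilibrium equation. The key observation is that the next generation can be
chosen so that every bond across its walls has a different gradient. The
anharmonic part of the force then takes independently prescribed values on these
bonds, and it can be used to carry the error away. Hierarchical constructions of
stationary solutions are familiar from the work on entire functions in \cite{W},
\cite{BGLS}, where the gluing is done by complex analysis. Absorbing an error
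into the coefficients of an equation is a device known from counterexamples to
unique continuation, such as \cite{Mi}. Our construction needs $d\geq3$, and we
do not decide the planar case for potentials outside Theorem~\ref{rigid}.

\smallskip
Section~\ref{sec_pot} defines $\cV_c^*$ and proves parts (b) and (c) of
Theorem~\ref{main}. The periodic configurations are built in
Section~\ref{sec_per}. In Section~\ref{sec_gibbs} we add thermal fluctuations on
a torus, bound them uniformly in Subsection~\ref{sub_bounds}, and obtain part (a)
in the infinite volume limit. Theorem~\ref{rigid} is proved in
Subsection~\ref{sub_rigid}, and Subsection~\ref{sub_rcm} gives a consequence for
random conductances.

\section{Flexible potentials}\label{sec_pot}

\subsection{Definition and genericity}
We call $V\in\cV_c$ {\em flexible} if for all $r\in\bbN$,
$(j_1,\dots,j_r)\in\bbR^r$ and $B,\delta>0$ there are arbitrarily large $A$ such
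that
\begin{equation}\label{flex}
\max_{|s|\leq B}\left|V'(aA+s)-V'(s)-aA-j_a\right|<\delta\,,\qquad a=1,\dots,r\,.
\end{equation}
Since $V'$ is odd, \eqref{flex} then holds for all integers $|a|\leq r$, with
$j_0=0$ and $j_{-a}=-j_a$. Let $\cV_c^*$ be the set of flexible potentials. The
scale invariance claimed above is immediate from the definition.

\begin{Pro}\label{generic}
$\cV_c^*$ is a dense $G_\delta$ subset of $\cV_c$.
\end{Pro}
\begin{proof}
It suffices to test rational $j_a,B,\delta$. For such data and $A_0\in\bbN$, the
set of $V$ which satisfy \eqref{flex} for some $A>A_0$ is open. By Baire's
theorem we only have to show that it is dense.

Fix $V_0\in\cV_c$ and $R\geq B$, and take $A>2R$ large. Set
$V''(t)=V_0''(t-aA)$ for $|t-aA|\leq R$, $a=0,\dots,r$. On each gap
$[(a-1)A+R,\,aA-R]$ continue $V''$ continuously, with values in $[1/c,c]$ and
with integral
$$
A+j_a-j_{a-1}-2V_0'(R)\,.
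$$
This is possible for large $A$, because the required average tends to
$1\in(1/c,c)$. Let $V''$ be constant beyond $rA+R$, and extend it evenly. The
resulting $V\in\cV_c$ agrees with $V_0$ on $[-R,R]$, and
$V'(aA+s)=aA+j_a+V'(s)$ for $|s|\leq R$.
\end{proof}

\subsection{An explicit family}
\begin{Pro}\label{family}
Let $0<\epsilon\leq1/10$ and $9\epsilon\leq1-1/c$. Suppose that
$0\leq\alpha_n\leq\epsilon/n$ and $\sum_n\alpha_n=\infty$. Then the potential
defined by $V(0)=0$ and
$$
V'(t)=t+w(t)\,,\qquad w(t)=\sum_{n\geq1}\alpha_n\sin\frac{2\pi t}{n!}\,,
$$
is real analytic and belongs to $\cV_c^*$.
\end{Pro}
\begin{proof}
The series converges locally uniformly in the complex plane. On the real line
$|w'|\leq2\pi\epsilon\sum_n1/(n\cdot n!)\leq9\epsilon$, so $V\in\cV_c$.

Fix $r,j,B,\delta$. The vectors $(\sin2\pi a\theta)_{a=1}^r$, $\theta\in[0,1)$,
form a symmetric set which spans $\bbR^r$. Hence there are $t_l\geq0$ and
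$\theta_l\in[0,1)$ with
$$
j_a=\sum_{l=1}^rt_l\sin2\pi a\theta_l\,,\qquad a=1,\dots,r\,.
$$
Given $n_0$, choose consecutive, possibly empty, blocks of integers
$I_1,\dots,I_r$ with union $(n_0,n_1]$, such that
$|\sum_{n\in I_l}\alpha_n-t_l|\leq1/n_0$. Put $\vartheta_n=\theta_l$ for
$n\in I_l$ and $\vartheta_n=0$ for $n>n_1$. Define
$$
A=n_1!+\sum_{n_0<n\leq n_1}\lfloor n\vartheta_n\rfloor\,(n-1)!\,.
$$
For $n\leq n_0$ the number $A/n!$ is an integer. Since
$\sum_{i<n}(i-1)(i-1)!<(n-1)!$, for every $n>n_0$ it lies within $2/n$ of
$\vartheta_n$ modulo one. Consequently, for $|s|\leq B$ and $1\leq a\leq r$,
$$
|w(aA+s)-w(s)-j_a|\leq\frac r{n_0}+\sum_{n>n_0}\frac1n
\left(\frac{4\pi r}n+\frac{4\pi B}{n!}\right).
$$
The right hand side tends to zero as $n_0\to\infty$, while $A\geq n_0!$.
\end{proof}

This covers \eqref{explicit}. To obtain Theorem~\ref{main}(c), write
$\sigma_n=\alpha_1+\dots+\alpha_n$ and put $\alpha_1=0$. For $n\geq2$ put
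$\alpha_n=\epsilon/n$ if $\sigma_{n-1}+\epsilon/n\leq\omega((n-1)!)/2$, and
$\alpha_n=0$ otherwise. The sum diverges, since otherwise the first alternative
would hold for all large $n$. For $|t|\leq n!$ we have
$$
|w(t)|\leq\sigma_n+2\pi\epsilon\sum_{i>n}i^{-2}\leq\sigma_n+1/2\,.
$$
Taking the least such $n\geq1$ gives $|w(t)|\leq\omega(|t|)$.

\section{Periodic configurations}\label{sec_per}
In this section $d\geq3$ and $m\geq0$ is rational. A {\em flow} is a function $J$
of oriented bonds with $J(y,x)=-J(x,y)$. We set
$\dv J(x)=\sum_{y\sim x}J(x,y)$ and $\Delta=\dv\nabla$. The equilibrium equation
for \eqref{ham} reads $\dv V'(\nabla u)=mu$. We shall construct pairs $(u,J)$
such that $\dv J=mu$ outside a sparse set. Flexibility will be used later to make
$J$ close to $V'(\nabla u)$.

\subsection{Cells and walls}
Consider the linearly independent forms
$$
\ell_1(x)=x_1+x_2\,,\qquad\ell_i(x)=x_1-x_i\,,\quad i=2,\dots,d\,.
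$$
Each of them changes by at most one along a bond, and each is obtained from
$\ell_2$ by a signed permutation of the coordinates. Let $N\geq4$ be even. The
{\em $N$-cells} are the finite sets
$$
\left\{x\in\bbZ^d:\ n_iN\leq\ell_i(x)<(n_i+1)N,\ i=1,\dots,d\right\},
\qquad n\in\bbZ^d,
$$
and $C_N$ is the cell with $n=0$. Let $\Gamma_N$ be the group of all
$y\in\bbZ^d$ such that every $\ell_i(y)$ is divisible by $N$. It contains
$N\bbZ^d$ and $\Gamma_{2N}$. Since $N$ is even, the system $\ell_i(y)=n_iN$ has
an integer solution for every $n$. Thus $C_N$ is a fundamental domain for
$\Gamma_N$. Define
\begin{align*}
S_N&=\{x:\ \ell_i(x)\equiv-1\text{ or }0\ \ ({\rm mod}\ N)\text{ for some }i\}\,,\\
S_N^+&=\{x:\ \ell_i(x)\equiv-1,0\text{ or }1\ \ ({\rm mod}\ N)
\text{ for some }i\}\,.
\end{align*}
These sets are $\Gamma_N$-periodic, with density at most $3d/N$. A site outside
$S_N$ has all its neighbours in its own cell.

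A bond is {\em $N$-crossing} if its endpoints lie in different $N$-cells. Every
site of $S_N$ is the starting point of an infinite self-avoiding path of
$N$-crossing bonds. Indeed, for the form $\ell_2$ one alternates the steps $-e_1$
and $-e_2$, moving back and forth between two layers $\{\ell_2=\rho\}$ and
$\{\ell_2=\rho-1\}$ with $\rho\in N\bbZ$. The other forms are treated by symmetry.

\begin{Le}\label{walls}
For every finite $\Lambda\subset\bbZ^d$ there is a solution of $\Delta h=mh$ on
$\bbZ^d$ which vanishes outside $S_N^+$, takes integer values on $\Lambda$, and
has the following property. If $b\neq b'$ are oriented bonds inside $\Lambda$ and
$b$ is $N$-crossing, then $\nabla h(b)\neq\nabla h(b')$.
\end{Le}
\begin{proof}
Let $X$ be the vector space over $\bbQ$ of rational valued solutions which vanish
outside $S_N^+$. It is enough to show that if $b$ is $N$-crossing and
\begin{equation}\label{same}
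\nabla h(b')=\nabla h(b)\qquad\text{for all }h\in X\,,
\end{equation}
then $b'=b$. Indeed, $X$ is not a finite union of proper subspaces, so one
element separates all the required pairs, and we may clear its denominators on
$\Lambda$. By symmetry we can assume that $b=(x,y)$ with
$\ell_2(x)=\rho\in N\bbZ$ and $\ell_2(y)=\rho-1$.

We first list some elements of $X$. Define $\theta>0$ by $2\cosh\theta=6+m$. The
numbers $\cosh\theta n$, $n\in\bbZ$, are rational. For $3\leq i\leq d$ and
$n\in\bbZ$, the positive function $g(z)=\cosh\theta(z_i-n)$ on $\bbZ^d$ does not
depend on $z_1,z_2$, and $\Delta g=(4+m)g$. For any such $g$ and any
$\tau\in\bbZ$ put
$$
h_\tau(z)=(-1)^{z_1}g(z)\,{\bf 1}_{\{z_1-z_2=\tau\}}\,.
$$
At every site $z$ the four values $h_\tau(z\pm e_1)$, $h_\tau(z\pm e_2)$ add up
to zero. Therefore $\Delta h_\tau=-4h_\tau+(4+m)h_\tau=mh_\tau$. For $m=0$ this is
the example of \cite{BLMS}.

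Next, let $\partial_if(z)=f(z+e_i)-f(z-e_i)$. Since
$\Delta(z_if)=z_i\Delta f+\partial_if$, the operator
$z_1\partial_3-z_3\partial_1$ commutes with $\Delta$. Hence
$\tilde h=(z_1\partial_3-z_3\partial_1)h_\rho$ is a solution as well. It is
supported on the layers $|\ell_2-\rho|\leq1$, and
\begin{equation}\label{htilde}
\tilde h(z)=\begin{cases}
z_1(-1)^{z_1}\partial_3g(z)&\text{if }\ell_2(z)=\rho\,,\\
z_3(-1)^{z_1}g(z)&\text{if }\ell_2(z)=\rho-1\,.
\end{cases}
\end{equation}
Thus $h_\rho$, $h_{\rho-1}$ and $\tilde h$ belong to $X$.

Now assume \eqref{same}. Both $h_\rho$ and $h_{\rho-1}$ have non-zero gradient on
$b$. So $b'$ has one endpoint $x'$ on the layer $\rho$ and the other endpoint
$y'$ on the layer $\rho-1$. Let $\varsigma=1$ if $b'=(x',y')$, and
$\varsigma=-1$ otherwise. Applied to these two functions, \eqref{same} says that
$$
\varsigma(-1)^{x'_1}g(x')=(-1)^{x_1}g(x)\,,\qquad
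\varsigma(-1)^{y'_1}g(y')=(-1)^{y_1}g(y)\,.
$$
The choices $n=x_i$ show that $x'_i=x_i$ for $i\geq3$. All four sites thus have
the same coordinates with indices $i\geq3$, and
\begin{equation}\label{parity}
\varsigma(-1)^{x'_1}=(-1)^{x_1}\,,\qquad\varsigma(-1)^{y'_1}=(-1)^{y_1}\,.
\end{equation}
Finally take $g$ with $\partial_3g(x)\neq0$. By \eqref{htilde} and
\eqref{parity},
$$
0=\nabla\tilde h(b')-\nabla\tilde h(b)=(x_1-x_1')(-1)^{x_1}\partial_3g(x)\,.
$$
Hence $x'=x$ and $\varsigma=1$. The two neighbours of $x$ on the layer $\rho-1$
have first coordinates of opposite parity, so \eqref{parity} gives $y'=y$.
\end{proof}

\subsection{Moving the error to sparser walls}
\begin{Pro}\label{step}
Let $f$ be a $\Gamma_N$-periodic function supported in $S_N$. There exist a
$\Gamma_{2N}$-periodic function $v:\bbZ^d\to\bbZ$, supported in $S_N^+$ and with
$\nabla_1v\not\equiv0$, and an odd finitely supported function
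$\chi:\bbZ\to\bbR$, such that
\begin{equation}\label{stepeq}
\Delta v=mv\quad\text{and}\quad\dv\chi(\nabla v)=-f\qquad\text{outside }S_{2N}\,.
\end{equation}
\end{Pro}
\begin{proof}
Take $h$ from Lemma~\ref{walls} with $\Lambda=C_{2N}$. Let $v$ be the
$\Gamma_{2N}$-periodic function which equals $h$ on $C_{2N}$. Comparing a bond
with its reversal, we see that $\nabla h\neq0$ on every $N$-crossing bond inside
$C_{2N}$. One such bond is $(x-e_1,x)$, where $\ell_i(x)=N$ for all $i$. Thus
$\nabla_1v\not\equiv0$.

From each $x\in(S_N\cap C_{2N})\setminus S_{2N}$ follow a self-avoiding path of
$N$-crossing bonds up to its first visit to $S_{2N}$. This path stays in
$C_{2N}$. Send the amount $-f(x)$ along it. The sum of these flows is a flow $j$,
supported on $N$-crossing bonds inside $C_{2N}$, with $\dv j=-f$ on
$C_{2N}\setminus S_{2N}$.

Set $\chi(\nabla h(b))=j(b)$ for the oriented $N$-crossing bonds $b$ inside
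$C_{2N}$, and $\chi=0$ at all other integers. By Lemma~\ref{walls}, $\chi$ is
well defined and odd, and $\chi(\nabla v)=j$ on {\em all} bonds inside $C_{2N}$.
A site of $C_{2N}\setminus S_{2N}$ has all its neighbours in $C_{2N}$, so
\eqref{stepeq} holds there. Periodicity gives the rest.
\end{proof}

We iterate this step with $N_k=2^{k+2}$, starting from $u_0=0$ and $J_0=0$.
Suppose that $u_{k-1}$ and $J_{k-1}$ are $\Gamma_{N_{k-1}}$-periodic and that
$f=\dv J_{k-1}-mu_{k-1}$ is supported in $S_{N_{k-1}}$. Let $v_k$ and $\chi_k$ be
given by Proposition~\ref{step}. Then choose an amplitude $A_k$ and put
\begin{equation}\label{rec}
u_k=u_{k-1}+A_kv_k\,,\qquad J_k=J_{k-1}+A_k\nabla v_k+\chi_k(\nabla v_k)\,.
\end{equation}
Whatever the value of $A_k$, these are $\Gamma_{N_k}$-periodic, and
\begin{equation}\label{equil}
\dv J_k=mu_k\qquad\text{outside }S_{N_k}\,.
\end{equation}
It is essential that $v_k$ and $\chi_k$ are fixed before $A_k$ is chosen. We
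always require, with $A_0=1$, that
\begin{equation}\label{grow}
A_k\geq2A_{k-1}\,,\qquad A_k\geq4\|\nabla u_{k-1}\|_\infty\,.
\end{equation}
Since the $v_i$ take integer values, the last generation which does not vanish
on a bond dominates the earlier ones. Therefore
\begin{equation}\label{big}
\nabla v_k(b)\neq0\quad\Longrightarrow\quad
|\nabla u_K(b)|\geq\tfrac34A_k\ \text{ for all }K\geq k\,.
\end{equation}
On the other hand $v_i$ is supported in $S^+_{N_{i-1}}$, and so
\begin{equation}\label{rare}
\text{the set }\{u_K\neq u_k\}\text{ has density at most }6d/N_k
\text{ for all }K\geq k\,.
\end{equation}

\section{Construction of the Gibbs states}\label{sec_gibbs}
In the first three subsections $V,m,p,\Phi$ are as in Theorem~\ref{main}(a). The
constants $c_1,c_2,\dots$ depend only on $c,d,m,p$.

\subsection{Fluctuations on the torus}
Set
\begin{equation}\label{delta}
\delta_k=2^{-k}\left(c_1d\,N_k^{1+d/2}\right)^{-1},
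\end{equation}
where $c_1$ is the constant in \eqref{meanD} below. We apply \eqref{flex} with
$r=\|\nabla v_k\|_\infty$, $j_a=\chi_k(a)$, $\delta=\delta_k$ and
$B=\|\nabla u_{k-1}\|_\infty+1/\delta_k$. Among the resulting values of $A$ we
choose $A_k$ so large that \eqref{grow} holds and
\begin{equation}\label{phiA}
\Phi(A_k/2)\geq kN_k^d\,.
\end{equation}
Introduce the bond potentials
$$
W_{k,b}(s)=V(\nabla u_k(b)+s)-J_k(b)s\,,
$$
and write $D_{k,b}=W'_{k,b}-W'_{k-1,b}$. With $a=\nabla v_k(b)$ and
$t=\nabla u_{k-1}(b)+s$, the recursion \eqref{rec} gives
$$
D_{k,b}(s)=V'(aA_k+t)-V'(t)-aA_k-\chi_k(a)\,.
$$
Thus $|D_{k,b}(s)|\leq\delta_k$ for $|s|\leq1/\delta_k$. Since also
$|D'_{k,b}|\leq c$, we obtain
\begin{equation}\label{Dbound}
|D_{k,b}(s)|\leq\delta_k(1+cs^2)\,,\qquad s\in\bbR\,.
\end{equation}

Fix $K$ and let $T=\bbZ^d/N_K\bbZ^d$. For $0\leq k\leq K$ let $\nu_k$ be the
probability measure on functions $\psi:T\to\bbR$ with density proportional to
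${\rm e}^{-\cH_k}$, where
$$
\cH_k(\psi)=\sum_{b\text{ in }T}W_{k,b}\left(p\cdot b+\nabla\psi(b)\right)
+\frac m2\sum_{x\in T}\psi(x)^2 .
$$
Here $p\cdot b=\pm p_i$ for $b=(x,x\pm e_i)$, and the summands do not depend on
the orientation of $b$. If $m=0$ we impose $\psi(0)=0$.

\subsection{Uniform bounds}\label{sub_bounds}
We use the Brascamp-Lieb inequality \cite[Theorem 5.1]{BL}. If $\nu$ has a
log-concave density with respect to a centered Gaussian measure $\nu^G$, then
$$
\bbE_\nu|Y-\bbE_\nu Y|^\alpha\leq\bbE_{\nu^G}|Y|^\alpha
$$
for every linear function $Y$ and every $\alpha\geq1$. For $\nu_k$ we can take
the Gaussian measure with energy
$\frac1{2c}\sum_b\nabla\psi(b)^2+\frac m2\sum_x\psi(x)^2$. Under that measure
$\nabla\psi(b)$ has variance at most $c$. The variance of $\psi(x)$ is at most
$1/m$ if $m>0$. If $m=0$ it is $c$ times the effective resistance between $0$ and
$x$ in $T$, which is bounded uniformly in $K$ because $d\geq3$. Writing
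$\bar\psi_k=\bbE_{\nu_k}\psi$, we conclude that
\begin{equation}\label{BLb}
\bbE_{\nu_k}\left(\nabla\psi(b)-\nabla\bar\psi_k(b)\right)^4\leq3c^2\,,\qquad
\bbE_{\nu_k}\left(\psi(x)-\bar\psi_k(x)\right)^2\leq c_2\,.
\end{equation}
The potentials $W_{k,b}$ are not even, so the mean needs a separate estimate.

\begin{Le}\label{mean}
For all $0\leq k\leq K$ we have $\|\bar\psi_k\|_\infty\leq1-2^{-k}$.
\end{Le}
\begin{proof}
First, $\bar\psi_k$ is $N_k\bbZ^d$-periodic. For $m>0$ this follows from the
invariance of $\nu_k$. Moreover $\sum_x\bar\psi_k(x)=0$ in that case, since the
spatial average of $\psi$ is a centered Gaussian variable. For $m=0$ and
$y\in N_k\bbZ^d$, the map $\psi\mapsto\psi(\cdot+y)-\psi(y)$ preserves $\nu_k$.
Hence $\bar\psi_k(x+y)=\bar\psi_k(x)+\bar\psi_k(y)$, and summing over $x\in T$
gives $\bar\psi_k(y)=0$. For $k=0$ these arguments apply to all $y\in\bbZ^d$, so
$\bar\psi_0=0$.

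Suppose that the claim holds for $k-1$. Under $\nu_{k-1}$ the variable
$p\cdot b+\nabla\psi(b)$ then has mean at most $|p|+2$ in absolute value. By
\eqref{Dbound} and \eqref{BLb},
\begin{equation}\label{meanD}
c^2\sum_b\bbE_{\nu_{k-1}}D_{k,b}\left(p\cdot b+\nabla\psi(b)\right)^2
\leq c_1^2\,\delta_k^2\,|T|\,,
\end{equation}
with a constant $c_1$ which depends only on $c,d,p$.

We compare $\nu_k$ with $\nu_{k-1}$ by the dynamical coupling of \cite{FS}. Let
$\psi_t$ and $\psi'_t$ be the Langevin diffusions for $\cH_k$ and $\cH_{k-1}$,
started from $\nu_k$ and $\nu_{k-1}$ and driven by the same Brownian motions. If
$m=0$, the coordinate at the origin is kept at zero. Each of the two processes is
stationary. Their difference $\zeta_t=\psi_t-\psi'_t$ is differentiable in $t$.
Since $W_{k,b}''\geq1/c$,
\begin{align*}
\frac{\dd}{\dd t}\sum_x\zeta_t(x)^2
&\leq-\frac2c\sum_b\nabla\zeta_t(b)^2
-2\sum_b\nabla\zeta_t(b)\,D_{k,b}\left(p\cdot b+\nabla\psi'_t(b)\right)\\
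&\leq-\frac1c\sum_b\nabla\zeta_t(b)^2
+c\sum_bD_{k,b}\left(p\cdot b+\nabla\psi'_t(b)\right)^2 .
\end{align*}
Take expectations, average over a time interval $[0,t]$ and let $t\to\infty$. By
Jensen's inequality and \eqref{meanD}, the function
$\bar\zeta=\bar\psi_k-\bar\psi_{k-1}=\bbE\zeta_t$ satisfies
$$
\sum_b\nabla\bar\zeta(b)^2\leq c_1^2\,\delta_k^2\,|T|\,.
$$
By periodicity each term occurs at least $|T|/N_k^d$ times in this sum. Hence
$\|\nabla\bar\zeta\|_\infty\leq c_1\delta_kN_k^{d/2}$. Using periodicity again,
together with \eqref{delta}, we see that the oscillation of $\bar\zeta$ is at
most $dN_k\|\nabla\bar\zeta\|_\infty\leq2^{-k}$. Finally, $\bar\zeta$ either has
zero sum or vanishes at the origin, so $\|\bar\zeta\|_\infty\leq2^{-k}$.
\end{proof}

In particular, uniformly in $K$, $x$ and $b$,
\begin{equation}\label{second}
\bbE_{\nu_K}\psi(x)^2\leq c_3\,,\qquad
\bbE_{\nu_K}\left(p\cdot b+\nabla\psi(b)\right)^2\leq c_3\,.
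\end{equation}

\subsection{The infinite volume limit}
We can now prove Theorem~\ref{main}(a). Let $\psi$ have law $\nu_K$, let $\xi$ be
an independent uniform point of $T$, and set
$$
\phi_K(x)=p\cdot x+u_K(x+\xi)+\psi(x+\xi)\,,\qquad x\in\bbZ^d .
$$
The field $\phi_K(x)-p\cdot x$ is stationary. Each $u_k$ is bounded, so by
\eqref{rare} and \eqref{second} the laws of $\phi_K$ are tight in
$\bbR^{\bbZ^d}$. Let $\bar\mu$ be a limit point.

We claim that $\bar\mu$ is a Gibbs measure. Let $\Lambda$ be finite, let $F$ be a
bounded continuous local function, and let $K$ be large. Summation by parts shows
that, up to a constant,
$$
\cH_K(\psi)=\sum_bV\left(p\cdot b+\nabla u_K(b)+\nabla\psi(b)\right)
+\sum_x\left(\psi(x)\dv J_K(x)+\frac m2\psi(x)^2\right).
$$
By \eqref{equil}, at a site $x\notin S_{N_K}$ the last summand equals
$\frac m2(u_K(x)+\psi(x))^2$ up to a constant. Recall that $p=0$ if $m>0$, and
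note that the pinned site $0$ belongs to $S_{N_K}$. Suppose that $\Lambda+\xi$
does not meet $S_{N_K}$. Then, given $\xi$ and the values of $\psi$ outside
$\Lambda+\xi$, the heights of $\phi_K$ in $\Lambda$ are distributed according to
$\gamma_\Lambda$. Therefore
$$
\left|\bbE F(\phi_K)-\bbE(\gamma_\Lambda F)(\phi_K)\right|
\leq2\|F\|_\infty\,\frac{3d\,|\Lambda|}{N_K}\,.
$$
The function $\gamma_\Lambda F$ is again bounded, continuous and local. Letting
$K\to\infty$ proves the claim.

We turn to the tails. Consider the open events
$$
G_k=\left\{|\nabla_1\phi(x)|<A_k/2\ \text{ for all }
x\in\{0,\dots,N_k-1\}^d\right\}.
$$
For every $\xi$ this cube contains a site $x$ with $\nabla_1v_k(x+\xi)\neq0$. If
$K\geq k$ and $\phi_K\in G_k$, then \eqref{big} forces
$|p_1+\nabla_1\psi(x+\xi)|>A_k/4$. By \eqref{second} this has probability at most
$16c_3/A_k^2$. The bound passes to the limit, and so
$\sum_k\bar\mu(G_k)<\infty$.

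The field $\phi(x)-p\cdot x$ has a shift invariant specification. Hence almost
all ergodic components $\mu$ of its law under $\bar\mu$ are again Gibbs measures
\cite[Chapter 14]{Geo}. Almost all of them also satisfy $\sum_k\mu(G_k)<\infty$.
Fix a component with both properties. For large $k$ we have $\mu(G_k)\leq1/2$,
and by stationarity
$$
\mu\left(|\nabla_1\phi(0)|\geq A_k/2\right)\geq\frac1{2N_k^d}\,.
$$
Now \eqref{phiA} gives $\bbE_\mu\Phi(|\nabla_1\phi(0)|)\geq k/2$ for all large
$k$, which is \eqref{heavy}. \qed

\subsection{Bounded anharmonic forces}\label{sub_rigid}
Here we prove Theorem~\ref{rigid}. Let $w(t)=V'(t)-t$ be bounded, and let $\mu$
be an ergodic gradient Gibbs measure. Put $F=\dv V'(\nabla\phi)$. If $g$ is
supported in a finite set $\Lambda$, then $-\sum_xg(x)F(x)$ is the derivative of
$\cH_\Lambda$ in the direction $g$. We integrate by parts under $\gamma_\Lambda$,
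which requires no moment assumption on $\mu$, and obtain
$$
\bbE_\mu\Big(\sum_xg(x)F(x)\Big)^2
=\bbE_\mu\sum_bV''(\nabla\phi(b))\,\nabla g(b)^2\leq c\sum_b\nabla g(b)^2 .
$$
Thus $F(0)\in L^2(\mu)$. Moreover, its spectral measure has a density at most
$c\,\varepsilon(\theta)$ with respect to normalized Lebesgue measure on
$[-\pi,\pi]^d$, where
$\varepsilon(\theta)=\sum_j|{\rm e}^{{\rm i}\theta_j}-1|^2$.

Let $U_j$ be the shift by $e_j$, acting on measurable functions. Put
$\mathsf D_j=U_j-1$, $\mathsf D_j^*=U_j^{-1}-1$ and $\eta_j=\nabla_j\phi(0)$.
Then
$$
-\sum_j\mathsf D_j^*\eta_j=F(0)+\sum_j\mathsf D_j^*w(\eta_j)\,.
$$
Let $\mathsf E=\sum_j\mathsf D_j^*\mathsf D_j$, and use the spectral theorem in
$L^2(\mu)$ to define
$$
\zeta_i=-\mathsf D_i\mathsf E^{-1}F(0)
-\sum_j\mathsf D_i\mathsf D_j^*\mathsf E^{-1}w(\eta_j)\,,
$$
with all multipliers set to zero at $\theta=0$. The first term is in $L^2(\mu)$,
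because the squared modulus of its multiplier is at most $1/\varepsilon(\theta)$.
The other multipliers are bounded. Since the spectral measure of $F(0)$ has no
atom at zero, the differences $h_i=\eta_i-\zeta_i$ satisfy
$$
\sum_j\mathsf D_j^*h_j=0\,,\qquad\mathsf D_jh_i=\mathsf D_ih_j
\qquad\mu\text{-a.s.}
$$
It follows that $\mathsf Eh_i=\mathsf D_i\sum_j\mathsf D_j^*h_j=0$. In other
words, the translates of $h_i$ form a stationary harmonic function. By
Proposition~\ref{liouville} and ergodicity, $h_i$ is a deterministic constant.
Hence $\eta_i\in L^2(\mu)$. \qed

\subsection{A remark on random conductances}\label{sub_rcm}
Section~\ref{sec_per} also shows that Proposition~\ref{liouville} is unstable
under linear perturbations.

\begin{Pro}
Let $d\geq3$ and $0<\epsilon<1$. There is a jointly stationary and ergodic pair
$(\kappa,u)$, where $\kappa$ is a field of conductances in
$[1-\epsilon,1+\epsilon]$ and $u$ is almost surely a non-constant solution of
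$\dv(\kappa\nabla u)=0$.
\end{Pro}
\begin{proof}
Take $m=0$. In addition to \eqref{grow}, require that
$\sum_{i\leq k}\|\chi_i\|_\infty\leq\epsilon A_k/2$. Let $\xi$ be a vector of $d$
independent uniform $2$-adic integers, whose law is ergodic under translations by
$\bbZ^d$. The shifted fields $u_k(\cdot+\xi)$ and $J_k(\cdot+\xi)$ are well
defined by periodicity. By the Borel-Cantelli lemma, almost surely every site
belongs to only finitely many of the sets $S^+_{N_k}-\xi$. The shifted fields
therefore stabilize locally to limits $u$ and $J$, and $\dv J=0$ by
\eqref{equil}. By \eqref{rec} and \eqref{big}, $u$ is not constant and
$|J-\nabla u|\leq\epsilon|\nabla u|$ on every bond. Set $\kappa=J/\nabla u$ where
$\nabla u\neq0$, and $\kappa=1$ elsewhere.
\end{proof}

In such an environment one can add $u$ to a corrector and obtain another solution
with stationary gradient. Thus the uniqueness of correctors also requires an
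integrability condition.

\section{Appendix}
\begin{Pro}\label{liouville}
Let $d\geq2$. A stationary random field $u:\bbZ^d\to\bbR$ with $\Delta u=0$ is
almost surely a constant function.
\end{Pro}

We remove the large values of $u$ by multiplying it with a polynomial which
vanishes where they occur. This is the idea of the error locator in
Welch-Berlekamp decoding \cite{WB}. The product is polyharmonic, and it turns out
to be too smooth to change sign with positive frequency.

\begin{proof}
We may assume that $u$ is ergodic. Suppose that it is not constant. Call $x$ a
{\em flip} of a function $f$ if
$$
f(x)f(x+e_1)<0\,,\qquad|f(x)|\geq1\,,\qquad|f(x+e_1)|\geq1\,.
$$
After a permutation of the coordinates and an affine change of $u$, the origin is
a flip of $u$ with probability larger than some $\rho\in(0,1)$.

Write $Q_r=\{-r,\dots,r\}^d$. Fix $K\in\bbN$ and $0<\delta<\rho/(d+1)$. For large
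$r$ put
$$
n=\lfloor\rho r\rfloor\,,\quad k=\lceil\delta r\rceil\,,\quad s=dk\,,\quad
t=Kr\,,\quad R=(K+3)r\,.
$$
Choose $M$ such that $(2K+6)^d\,\bbP(|u(0)|>M)<\delta^d/2$. By the ergodic
theorem there is a realization of $u$ such that, for all large $r$, the cube
$Q_r$ contains at least $\rho|Q_r|$ flips and the set
$Z=\{x\in Q_R:|u(x)|>M\}$ has at most $k^d/2$ points.

\smallskip\noindent
{\em The polynomial.} The $k^d$ polynomials $\prod_i\binom{x_i+R}{a_i}$,
$0\leq a_i<k$, are linearly independent and take integer values on $\bbZ^d$. On
$Q_R$ they are bounded by $H=\binom{2R}k^d$. Siegel's lemma
\cite[Lemma D.4.1]{HS} states that $l$ homogeneous linear equations in $L>l$
unknowns, with integer coefficients bounded by $H$, have a non-zero integer
solution bounded by $(LH)^{l/(L-l)}$. We obtain a non-zero polynomial $q$, of
degree less than $k$ in each variable, which takes integer values on $\bbZ^d$,
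vanishes on $Z$, and is bounded by $k^{2d}H^2$ on $Q_R$. The function $f=qu$
satisfies
\begin{equation}\label{poly}
\max_{Q_R}|f|\leq Mk^{2d}H^2\,,\qquad\Delta^sf=0\ \text{ on }\bbZ^d .
\end{equation}
For the second statement, note that
$$
\Delta(qu)(x)=\sum_{|e|=1}\left(q(x+e)-q(x)\right)u(x+e)\,.
$$
Each term is a harmonic function multiplied by a polynomial of lower total
degree, and the total degree of $q$ is less than $s$.

\smallskip\noindent
{\em Upper bound.} Let $L=-\Delta/(4d)$. Its symbol is
$\lambda=\varepsilon(\theta)/(4d)\in[0,1]$. The polynomial
$$
P(\lambda)=(1-\lambda)^t\sum_{i<s}\binom{t+i-1}i\lambda^i
$$
is congruent to $1$ modulo $\lambda^s$. By \eqref{poly} we therefore have
$\nabla_1^nf=\nabla_1^nP(L)f$. The convolution operator $\nabla_1^nP(L)$ has
range at most $n+t+s\leq R-r$. Its symbol is bounded by
$$
\binom{t+s}s\sup_{\lambda\geq0}\,(4d\lambda)^{n/2}{\rm e}^{-\lambda t}
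\leq\binom{t+s}s\left(\frac{dn}t\right)^{n/2}.
$$
Parseval's identity and the Schwarz inequality now give
\begin{equation}\label{upper}
\max_{Q_r}|\nabla_1^nf|\leq\binom{t+s}s\left(\frac{dn}t\right)^{n/2}
|Q_R|^{1/2}Mk^{2d}H^2 .
\end{equation}

\smallskip\noindent
{\em Lower bound.} Since $q$ takes integer values, a flip $x$ of $u$ is also a
flip of $f$ unless $q(x)q(x+e_1)\leq0$. Consider the $(2r+1)^{d-1}$ lines
parallel to $e_1$ which meet $Q_r$. The polynomial $q$ vanishes identically on at
most $(d-1)k(2r+1)^{d-2}$ of them. On each of the others it has fewer than $k$
real zeros. Hence at most $(d+1)k(2r+1)^{d-1}$ flips are lost, and some line
contains at least $\rho(2r+1)-(d+1)k\geq n$ flips of $f$ in $Q_r$.

Regard $f$ on this line as a function of one variable. There are integers
$-r\leq x_0<\dots<x_n\leq r+1$ at which $|f|\geq1$ and the signs of $f$
alternate. Let $\Pi$ be the polynomial of degree at most $n$ which interpolates
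$f$ at these points. Its coefficient of degree $n$ is
$$
a=\sum_i f(x_i)\prod_{j\neq i}(x_i-x_j)^{-1}.
$$
All terms have the same sign, so $|a|\geq(2r+1)^{-n}$.

We use a discrete form of Rolle's theorem. If $(-1)^{n-i}g(x_i)\geq0$ for all
$i$, then there are integers $y_i\in[x_i,x_{i+1})$ with
$(-1)^{n-1-i}\nabla_1g(y_i)\geq0$. By induction, $\nabla_1^ng\geq0$ at some point
of $[x_0,x_n)$. Apply this to $g={\rm sign}(a)\,(f-\Pi)$. Since
$\nabla_1^n\Pi=n!\,a$, we find that
\begin{equation}\label{lower}
\max_{Q_r}|\nabla_1^nf|\geq n!\,(2r+1)^{-n}.
\end{equation}

Compare \eqref{upper} with \eqref{lower}, take $n$-th roots and let $r\to\infty$.
Using $\binom lj\leq({\rm e}l/j)^j$, we arrive at
$$
\frac\rho{2{\rm e}}\leq\left(\frac{d\rho}K\right)^{1/2}
\left(\frac{2{\rm e}(K+3)}\delta\right)^{3d\delta/\rho}.
$$
The constant $M$ has disappeared. Letting first $\delta\to0$ and then
$K\to\infty$ yields $\rho=0$, a contradiction.
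\end{proof}

\end{document}
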